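\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[neveradjust]{paralist}

\theoremstyle{definition}
\newtheorem{ntn}{Notation}[section]
\newtheorem{dfn}[ntn]{Definition}
\theoremstyle{plain}
\newtheorem{lem}[ntn]{Lemma}
\newtheorem{prp}[ntn]{Proposition}
\newtheorem{thm}[ntn]{Theorem}
\newtheorem{cor}[ntn]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[ntn]{Remark}
\newtheorem{exa}[ntn]{Example}

\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\im}{\sqrt{-1}\,}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\frakm}{{\mathfrak{m}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[Toric relations with large exponents]
{Sharp degree bounds\\ for toric relations with large exponents}
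\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I_A$ be the ideal of a projective toric variety of dimension $d-1$, codimension $c$ and degree $\vol(A)$.
It is an old problem whether $I_A$ is generated in degree at most $\vol(A)$.
We establish this bound for relations whose non-zero exponents exceed a threshold that does not depend on the degree.
A primitive relation with non-zero exponents at least $4c^4$ lies in the convex hull of the relations given by Cramer's rule.
For the minimal generators in a reduced Gr\"obner basis, exponents at least $6d+10$ suffice for the volume bound.
The second result rests on the rank of $A$-hypergeometric systems and the Brunn--Minkowski inequality.
We do not settle the problem for relations with small exponents.
\end{abstract}

\subjclass{14M25, 13P10, 33C70, 11H06}
\keywords{toric ideal, Graver basis, true circuit, Mellin--Barnes integral}

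\maketitle
\tableofcontents
\numberwithin{equation}{section}

\section{Introduction}

An $A$-hypergeometric system \cite{GKZ89} consists of operators of two kinds.
Let $A=(a_{k,i})$ be an integer $d\times n$ matrix whose columns $a_1,\dots,a_n$ generate $\ZZ^d$ and lie in an affine hyperplane missing the origin, and let $\beta\in\CC^d$.
There are the Euler operators $\sum_ia_{k,i}x_i\del_i-\beta_k$, and there are the toric operators
\[
\Box_z=\del^{z_+}-\del^{z_-},\qquad z\in L=\ker A\cap\ZZ^n,
\]
where $z_+$ and $z_-$ are the positive and negative parts of $z$.
The latter generate the toric ideal $I_A\subseteq\CC[\del_1,\dots,\del_n]$, whose residue ring $S_A$ is the semigroup ring of $\NN A$.
The normalized volume $\vol(A)$ is the multiplicity of $S_A$, and for generic $\beta$ it is also the rank of the system \cite{Ado94,MMW05}.

The Euler operators have order one.
It is much less clear what order the toric operators in a presentation need to have.
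If $S_A$ is Cohen--Macaulay, an Artinian reduction shows that order $\vol(A)$ is enough.
This argument is not available in general.
Nor does it extend to degenerations: Schulze and Walther \cite{SW09} showed that the Cohen--Macaulay property can be lost in the Newton graded ring.
They compute that ring from Gr\"obner bases of toric ideals, and they bound the nilpotency orders that occur by the maximal minors of $A$.
One would like to bound the Gr\"obner bases themselves in a similar way.

A non-zero $z\in L$ is \emph{primitive} if no $y\in L\smallsetminus\{0,z\}$ satisfies $y_+\le z_+$ and $y_-\le z_-$.
All reduced Gr\"obner bases of $I_A$ consist of primitive relations \cite[Ch.~4]{Stu96}.
Any $d+1$ columns of $A$ satisfy a \emph{Cramer relation}, whose coefficients are their signed maximal minors.
We consider the following questions.
\begin{enumerate}[(Q1)]
\item Is $I_A$ generated in degree at most $\vol(A)$?
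\item Is every primitive relation a convex combination of Cramer relations?
\end{enumerate}
A Cramer relation has degree at most $\vol(A)$, so a positive answer to (Q2) would imply one to (Q1).

Question (Q1) is the toric case of \cite[Conj.~4.1]{Stu97}, a consequence of the Eisenbud--Goto conjecture \cite{EG84}.
That conjecture fails for general prime ideals \cite{MP18}.
It holds for curves \cite{GLP83} and for toric ideals of codimension two \cite{PS98}; see \cite{HHS10} for classes of simplicial toric ideals and \cite{CH26} for a recent regularity bound in terms of the degree alone.
In codimension $c=n-d$, every primitive relation has degree at most $c\cdot\vol(A)$ by \cite[Lem.~4.6]{Stu97}.

Question (Q2) is a variant of the true circuit conjecture \cite[Conj.~4.8]{Stu97}, whose history is told in \cite{Hos25}.
That conjecture normalizes each circuit within its own span.
It holds for rational normal scrolls \cite{Pet08} and fails for toric ideals of graphs \cite{TT15}, where all exponents are at most two.
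We normalize by the maximal minors of $A$ instead, which makes no difference if the columns are in general position.
Closely related questions on Hilbert bases are raised in \cite{HKW22}.

We do not answer either question in full.
We prove that both have a positive answer for relations without small exponents.
The meaning of ``small'' depends on $c$ alone in one case and on $d$ alone in the other, and never on $\vol(A)$.
\begin{itemize}
\item A primitive relation whose non-zero exponents are all at least $4c^4$ is a convex combination of Cramer relations (Theorem~\ref{thmA}).
\item A minimal generator that occurs in a reduced Gr\"obner basis, and whose non-zero exponents are all at least $6d+10$, has degree at most $\vol(A)$. A smaller exponent $e$ costs at most a factor $(e+4)/(e+2)$ (Theorem~\ref{thmB}).
\end{itemize}
Both degree bounds are attained.
The two proofs are independent, and only the second uses hypergeometric functions.
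The statements concern only the lattice $L$, so they hold over every field.

We fix some notation first.

\begin{ntn}\label{ntn}
We put $c=n-d$ and assume $c\ge1$.
The \emph{degree} of $y\in L$ is $\deg y=\frac12\sum_i|y_i|$, which is the degree of $\Box_y$.
The \emph{exponents} of $y$ are the numbers $|y_i|$.
The ideal generated by $\del_1,\dots,\del_n$ is $\frakm$.

For a lattice $M$ of rank $m$ we write $M_\RR=M\otimes\RR$ and $M^*=\operatorname{Hom}(M,\ZZ)$.
We denote by $\det_M(\psi_1,\dots,\psi_m)$ the determinant of linear forms $\psi_1,\dots,\psi_m$ on $M_\RR$ in a basis of $M$.
Forms defined on a larger space are restricted to $M_\RR$ first, and we abbreviate $\det=\det_L$.
Volumes in $M_\RR$ and $M^*_\RR$ are scaled so that the lattice has covolume one.

The coordinate functions restrict to the \emph{Gale vectors} $b_1,\dots,b_n\in L^*$.
They generate $L^*$, since $L$ is saturated in $\ZZ^n$.
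For an index set $\tau$ we write $b_\tau=(b_i)_{i\in\tau}$.
If $|\tau|=c-1$, define $g_\tau\in L$ by
\[
\psi(g_\tau)=\det(\psi,b_\tau)\quad\text{for all }\psi\in L^*.
\]
Complementary maximal minors of $A$ and of its Gale dual agree up to sign.
So $\pm g_\tau$ are the Cramer relations among the columns $a_i$, $i\notin\tau$.
We let $\calC_A\subseteq L_\RR$ be the convex hull of all $\pm g_\tau$.

If $g_\tau\ne0$, omitting in turn each column at which $g_\tau$ is positive yields a triangulation of the convex hull of $\{a_i\mid i\notin\tau\}$.
The normalized volume of that hull is therefore $\deg g_\tau$, and
\begin{equation}\label{circ}
\deg g_\tau\le\vol(A).
\end{equation}

For $S\subseteq\{1,\dots,n\}$, we let $A_S$ consist of the columns $a_i$, $i\in S$, written in a basis of the lattice they generate.
Its lattice of relations is $L_S=L\cap\ZZ^S$.
\end{ntn}

\section{A convexity property of primitive relations}\label{secA}

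In this section we treat Question (Q2).
The starting point is the flatness dichotomy from the geometry of numbers, cf.~\cite{KL88}: either a lattice is dense for a given norm, or it carries a short integral linear form.
Arguments of this kind lose a polynomial factor.
We recover the loss from the integrality of a vertex of a linear program.

The first lemma allows us to assume full support.

\begin{lem}\label{restrict}
Let $L_S\ne0$.
Then $A_S$ has rank at most $d$ and codimension at most $c$.
Moreover $\vol(A_S)\le\vol(A)$ and $\calC_{A_S}\subseteq\calC_A$.
\end{lem}

\begin{proof}
The first claim is clear.
Complete $\{a_i\mid i\in S\}$ to a set of rank $d$ with as few further columns as possible.
Each maximal simplex in a triangulation of $A_S$ then extends to a simplex whose normalized volume is a positive integer multiple of its own.
These simplices have disjoint interiors, so $\vol(A_S)\le\vol(A)$.

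Choose $\upsilon$ disjoint from $S$ such that $b_\upsilon$ is a basis of the span of the $b_i$, $i\notin S$.
The common kernel of $b_\upsilon$ in $L$ is $L_S$, so $h=|\det_{L/L_S}(b_\upsilon)|$ is a positive integer.
For $\tau\subseteq S$ of the appropriate size, $\det(\psi,b_\tau,b_\upsilon)=\pm h\det_{L_S}(\psi,b_\tau)$.
Thus each Cramer relation of $A_S$ has the form $\pm g_{\tau\cup\upsilon}/h$ and lies in $\calC_A$.
\end{proof}

Banaszczyk \cite{Ban93} proved that in a Euclidean lattice of rank $m$, the covering radius times the length of a shortest non-zero dual vector is at most $m/2$.
We use this in the following form.

\begin{lem}\label{transfer}
Let $M$ be a lattice of rank $m$, with a norm $\|\cdot\|$ on $M_\RR$.
If every non-zero element of $M^*$ has dual norm greater than $\rho$, then every point of $M_\RR$ has distance at most $m^{3/2}/(2\rho)$ from $M$.
\end{lem}

\begin{proof}
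By John's theorem there is a Euclidean norm with $\|y\|\le|y|\le\sqrt m\,\|y\|$.
For this norm, non-zero elements of $M^*$ are longer than $\rho/\sqrt m$.
Now apply Banaszczyk's inequality.
\end{proof}

\begin{thm}\label{thmA}
Let $z\in L$ be primitive, and assume $|z_i|\ge4c^4$ whenever $z_i\ne0$.
Then $z\in\calC_A$.
In particular, no exponent of $z$ exceeds the largest absolute value of a maximal minor of $A$, and
\[
\deg z\le\max_\tau\deg g_\tau\le\vol(A).
\]
\end{thm}

\begin{proof}
The last assertions follow from $z\in\calC_A$ by convexity and \eqref{circ}.
By Lemma~\ref{restrict} we may assume that $z$ has full support.
Changing signs of the $b_i$ does not change $\calC_A$, so we may also assume that $z_i=b_i(z)>0$ for all $i$.
Primitivity then reads
\begin{equation}\label{prim}
\{y\in L\mid 0\le b_i(y)\le z_i\text{ for all }i\}=\{0,z\}.
\end{equation}

Suppose that $z\notin\calC_A$.
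As $\calC_A$ is centrally symmetric, there is $p\in L^*_\RR$ with
\[
p(z)=1\quad\text{and}\quad\gamma:=\max_{|\tau|=c-1}|\det(p,b_\tau)|<1.
\]
Put $\rho=2c^{3/2}$ and $K=c\rho^2=4c^4$, and give $L_\RR$ the norm $\|y\|=\max_i|b_i(y)|/z_i$.
The dual norm of a form $\psi$ is the least value of $\sum_i|\lambda_i|z_i$ over all expressions $\psi=\sum_i\lambda_ib_i$.

\emph{Step 1: a flag of short forms.}
We construct sublattices $L=L^0\supset L^1\supset\dots\supset L^j=M$ as follows.
If $(L^{k-1})^*$ contains a non-zero form of dual norm at most $\rho$, choose an indivisible one, $\varphi_k$, and let $L^k$ be its kernel.
Extend $\varphi_k$ to $L_\RR$ without increasing its norm.
Stop when there is no such form.
By Lemma~\ref{transfer}, every point of $M_\RR$ has distance at most $1/4$ from $M$.

The forms $\varphi_1,\dots,\varphi_j$ are a basis of the annihilator of $M$ in $L^*_\RR$.
In a basis of $L/M$ adapted to the flag, their matrix is triangular with diagonal entries $\pm1$.
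Hence, with $m=c-j$,
\begin{equation}\label{detM}
|\det(\varphi_1,\dots,\varphi_j,\psi_1,\dots,\psi_m)|=|{\det}_M(\psi_1,\dots,\psi_m)|
\end{equation}
for all forms $\psi_1,\dots,\psi_m$.
Since $z_i\ge K$, each $\varphi_k$ can be written as $\sum_i\lambda_ib_i$ with $\sum_i|\lambda_i|\le\rho/K$.
Multilinearity gives
\begin{equation}\label{small}
|\det(p,\varphi_{k_1},\dots,\varphi_{k_l},b_\tau)|\le\gamma\,(\rho/K)^l
\quad\text{whenever }l+|\tau|=c-1.
\end{equation}

\emph{Step 2: one has $j\ge1$, and if $j=1$ then $|\varphi_1(z)|=1$.}
Otherwise $tz\in L+M_\RR$ for some $t\in[1/3,1/2]$.
This is clear for $j=0$.
For $j=1$ the form $\varphi_1$ maps $L$ onto $\ZZ$, and one can choose $t$ with $t\varphi_1(z)\in\ZZ$.
So there is $y\in L$ with $\|y-tz\|\le1/4$.
Then $0<b_i(y)<z_i$ for all $i$, contrary to \eqref{prim}.

\emph{Step 3: a linear program.}
Let $\delta\ge0$ be the maximum of $p$ on the polytope
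\[
Q=\{y\in M_\RR\mid0\le b_i(y)\le z_i\text{ for all }i\}.
\]
We claim that $\delta\le1/2$.
Each extremal ray of the pointed cone $\{y\in M_\RR\mid b_i(y)\ge0\text{ for all }i\}$ is cut out by $m-1$ forms $b_\tau$ that are independent on $M_\RR$.
It is therefore spanned by a vector $g\in M$ with $\psi(g)=\pm\det_M(\psi,b_\tau)$ for all $\psi$.
By \eqref{detM}, \eqref{small} and $j\ge1$, we have $|p(g)|\le\rho/K<1$.
In particular $g\ne z$.

By Carath\'eodory's theorem, a point of $Q$ is a non-negative combination of at most $m$ such vectors $g$.
Every coefficient is less than one, for otherwise the corresponding $g$ would violate \eqref{prim}.
Thus $\delta\le c\rho/K=1/\rho\le1/2$.

\emph{Step 4: integrality.}
Let $y^*$ be a vertex of $Q$ with $p(y^*)=\delta$.
The outer normals of the inequalities that are tight at $y^*$ span $M^*_\RR$, and $p|_M$ lies in the cone they generate.
So there is a set $\tau$ of $m$ indices with the following properties:
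$h=|\det_M(b_\tau)|$ is a positive integer, $b_i(y^*)\in\{0,z_i\}$ for $i\in\tau$, and
\[
p|_M=\sum_{i\in\tau}\lambda_ib_i|_M,
\]
where $\lambda_i\ge0$ if $b_i(y^*)=z_i$ and $\lambda_i\le0$ if $b_i(y^*)=0$.
(For $m=0$, take $\tau=\emptyset$ and $h=1$.)
The form $q=p-\sum_{i\in\tau}\lambda_ib_i$ vanishes on $M$, and
\[
q(z)\ge1-\sum_{\lambda_i>0}\lambda_iz_i=1-\delta.
\]
If $h=1$, then $b_\tau$ restricts to a basis of $M^*$ and so $y^*\in M$.
Since $p(y^*)\le1/2$, \eqref{prim} then forces $y^*=0$ and $\delta=0$.
If $h\ge2$, we use $\delta\le1/2$.
In both cases,
\begin{equation}\label{atleast}
h\cdot q(z)\ge1.
\end{equation}

\emph{Step 5: the contradiction.}
Write $q=\sum_{k=1}^js_k\varphi_k$.
By \eqref{detM} and \eqref{small},
\[
h|s_k|=|\det(p,\varphi_1,\dots,\widehat{\varphi_k},\dots,\varphi_j,b_\tau)|\le\gamma\,(\rho/K)^{j-1}.
\]
Hence
\[
h\cdot q(z)\le\gamma\,(\rho/K)^{j-1}\sum_{k=1}^j|\varphi_k(z)|.
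\]
For $j=1$ the right side equals $\gamma$, by Step 2.
For $j\ge2$ it is at most $\gamma\,c\rho^2/K=\gamma$, because $|\varphi_k(z)|\le\rho\|z\|=\rho$.
Since $\gamma<1$, this contradicts \eqref{atleast}.
\end{proof}

\begin{rmk}
The proof of $z\in\calC_A$ does not use that the columns of $A$ lie in a hyperplane.
So it applies also to the inhomogeneous toric ideals in the algorithm of \cite{SW09}.
As $\calC_A$ is convex, it bounds the weighted degree of $z$ for all non-negative weights at once.
\end{rmk}

\section{Mellin--Barnes integrals and the Gale zonotope}\label{secMB}

In this section we compare $\vol(A)$ with the volumes of certain zonotopes.
For $\alpha\in\RR_{\ge0}^n$ put
\[
Z(\alpha)=\vol\Bigl(\sum_{i=1}^n[0,\alpha_ib_i]\Bigr)=\sum_{|\sigma|=c}\alpha^\sigma|\det(b_\sigma)|,
\qquad\alpha^\sigma=\prod_{i\in\sigma}\alpha_i.
\]
For $\one=(1,\dots,1)$, the number $Z(\one)$ is the sum of the absolute values of all maximal minors of $A$.

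The next inequality is a consequence of the linear independence of Mellin--Barnes solutions, for which see Nilsson \cite{Nil09} and Beukers \cite{Beu16}.
We include the argument.

\begin{prp}\label{MB}
One has $Z(\one)\le2^c\vol(A)$.
\end{prp}

\begin{proof}
The $A$-hypergeometric system has rank $\vol(A)$ for all $\beta$ outside a countable union of hyperplanes \cite{Ado94}.
Choose $\gamma\in\RR_{>0}^n$ such that this holds for $\beta=-A\gamma$.
Let $\Omega\subseteq L^*_\RR$ be the interior of $\frac14\sum_i[-b_i,b_i]$, so that $\vol(\Omega)=2^{-c}Z(\one)$.

For $\xi\in\CC^n$ with $\sum_i(\Imag\xi_i)b_i\in2\pi\Omega$, set
\[
F(\xi)=\int_{L_\RR}\prod_{i=1}^n\Gamma(\gamma_i+\im y_i)\,e^{-(\gamma_i+\im y_i)\xi_i}\,dy.
\]
The condition on $\xi$ says that $\sum_iy_i\Imag\xi_i<\frac\pi2\sum_i|y_i|$ for $0\ne y\in L_\RR$.
By Stirling's formula the integrand decays exponentially, locally uniformly in $\xi$ and $\gamma$.

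Regard $F$ as a function of $x_i=e^{\xi_i}$.
It satisfies the Euler equations with parameter $\beta$.
For $u\in\NN^n$, the derivative $\del^uF$ is $(-1)^{u_1+\dots+u_n}$ times the same integral with $\gamma$ replaced by $\gamma+u$.
If $v\in\NN^n$ and $u-v\in L$, then the two signs agree.
Moreover the contour $\gamma+u+\im L_\RR$ can be shifted to $\gamma+v+\im L_\RR$, since the arguments of all Gamma factors keep a positive real part.
So $F$ satisfies the toric equations as well.

Fix $\xi\in\CC^n$ and put $\theta=\frac1{2\pi}\sum_i(\Imag\xi_i)b_i$.
Let $k^{(1)},\dots,k^{(N)}\in\ZZ^n$ restrict to the distinct points of $L^*\cap(\Omega-\theta)$.
The functions $F(\,\cdot+2\pi\im k^{(l)})$ are solutions near $\xi$.
A linear relation among them, with coefficients $r_l$, persists on $\xi+\RR^n$ by analytic continuation.
The Fourier transform is injective and $\Gamma$ has no zeros, so the relation implies
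\[
\sum_lr_l\,e^{2\pi\langle k^{(l)},y\rangle}=0\quad\text{for all }y\in L_\RR.
\]
Hence all $r_l$ vanish, and $N\le\vol(A)$.
The average of $N$ over $\theta\in L^*_\RR/L^*$ is $\vol(\Omega)$.
\end{proof}

\begin{cor}\label{split}
If $\alpha,\alpha'\in\RR_{\ge0}^n$ and $\alpha+\alpha'=\one$, then $Z(\alpha)Z(\alpha')\le\vol(A)^2$.
\end{cor}

\begin{proof}
The Brunn--Minkowski inequality and Proposition~\ref{MB} give
\[
2\bigl(Z(\alpha)Z(\alpha')\bigr)^{1/(2c)}\le Z(\alpha)^{1/c}+Z(\alpha')^{1/c}\le Z(\one)^{1/c}\le2\vol(A)^{1/c}.\qedhere
\]
\end{proof}

\section{The degree of a minimal generator}\label{secB}

In this section we treat Question (Q1), with a threshold that is independent of the codimension.
A relation $\del^u-\del^v$ is redundant as soon as a third monomial of the same $A$-degree shares a variable with each of its terms.
One can look for that monomial starting from either $u$ or $v$.
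Each search bounds the degree by the volume of a zonotope, and Corollary~\ref{split} will show that one of the two volumes is small.

\begin{dfn}
A relation $z\in L$ is a \emph{reduced generator} if $\Box_z\notin\frakm I_A$ and $\pm\Box_z$ belongs to the reduced Gr\"obner basis of $I_A$ for some term order.
\end{dfn}

Every reduced Gr\"obner basis contains a minimal system of generators of $I_A$, and that system consists of reduced generators.

\begin{lem}\label{props}
Let $z$ be a reduced generator, and write $u=z_+$ and $v=z_-$.
\begin{enumerate}
\item\label{G1} No $w\in\NN^n\cap(u+L)$ has support meeting both $\supp u$ and $\supp v$.
In particular, $z$ is indivisible in $L$.
\item\label{G2} No non-zero $y\in L$ satisfies $|y_i|\le u_i$ for all $i$.
The same holds with $v$ in place of $u$.
\end{enumerate}
\end{lem}

\begin{proof}
For $w$ as in \eqref{G1}, both $\del^u-\del^w$ and $\del^w-\del^v$ are divisible by a variable and hence lie in $\frakm I_A$.
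So does their sum $\Box_z$, which is excluded.
If $z=kz'$ with $k\ge2$ and $z'\in L$, then $w=u-z'$ would be such a vector.

For $y$ as in \eqref{G2}, the vectors $u\pm y$ lie in $\NN^n$ and are supported in $\supp u$.
One of the monomials $\del^{u\pm y}$ precedes $\del^u$ in the term order, and it shares a variable with $\del^u$.
Cancelling this variable shows that a proper divisor of $\del^u$ lies in the initial ideal.
This cannot happen for either term of an element of a reduced Gr\"obner basis.
\end{proof}

For $\alpha\in\RR^n_{\ge0}$ and $y\in L_\RR$ we write $\|y\|_\alpha=\max_i\alpha_i|y_i|$.
This is a norm exactly when $Z(\alpha)>0$.
Applying Minkowski's theorem to sections of a cube goes back to \cite{BV83}.
We apply it modulo $z$, and estimate the section by means of a projection.

\begin{lem}\label{tube}
Let $z\in L$ be indivisible, and assume $0<Z(\alpha)<\sum_i\alpha_i|z_i|$.
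Then there are $y\in L\smallsetminus\ZZ z$ and $t\in[0,1/2]$ with $\|y-tz\|_\alpha<1$.
\end{lem}

\begin{proof}
Let $m$ be the number of indices with $\alpha_i>0$.
Embed $L_\RR$ in $\RR^m$ by $T(y)=(\alpha_iy_i)_{\alpha_i>0}$, and give $\RR^m/T(L_\RR)$ the quotient measure.
The image of the cube $C=[-1/2,1/2]^m$ in this quotient is a zonotope.
Its volume is the sum of the absolute values of the maximal minors of $T$, which is $Z(\alpha)$.

For $s>0$, the body $C_s=C+[-s/2,s/2]\,T(z)$ has the same image as $C$, and
\[
\vol(C_s)=1+s\sum_i\alpha_i|z_i|.
\]
As $C_s$ is convex and centrally symmetric, its central fiber has the largest volume among all fibers, by the Brunn--Minkowski inequality.
That fiber is $B+[-s/2,s/2]\,z$, where $B=\{y\in L_\RR\mid\|y\|_\alpha\le1/2\}$.
Let $\bar B$ be the image of $B$ in $(L/\ZZ z)_\RR$.
Then
\[
1+s\sum_i\alpha_i|z_i|\le Z(\alpha)\bigl(\vol(B)+s\vol(\bar B)\bigr).
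\]
Letting $s\to\infty$ shows that $\vol(\bar B)>1$; in particular $c\ge2$.

By Minkowski's theorem, the interior of $2\bar B$ contains a non-zero point of $L/\ZZ z$.
So $\|y-tz\|_\alpha<1$ for some $y\in L\smallsetminus\ZZ z$ and $t\in\RR$.
Adding a multiple of $z$ to $y$ and changing signs, we arrange $0\le t\le1/2$.
\end{proof}

\begin{prp}\label{oneside}
Let $z=u-v$, with $u=z_+$ and $v=z_-$, have the two properties of Lemma~\ref{props}.
Assume that $Z(\alpha)>0$, that $\alpha_j=1$ for $j\in\supp v$, and that
\begin{equation}\label{adm}
|y_i|\le(1+u_i/2)\,\|y\|_\alpha\quad\text{for all }y\in L_\RR\text{ and all }i\notin\supp v.
\end{equation}
Then $\deg z\le Z(\alpha)$.
\end{prp}

\begin{proof}
Otherwise $Z(\alpha)<\deg z\le\sum_i\alpha_i|z_i|$, and Lemma~\ref{tube} provides $y$ and $t$.
For $j\in\supp v$ we have $|y_j+tv_j|<1$, so $-v_j\le y_j\le0$.
For $i\notin\supp v$ we have $|y_i-tu_i|<1+u_i/2$, so $|y_i|\le u_i$ since $0\le t\le1/2$.
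Thus $w=u-y$ lies in $\NN^n\cap(u+L)$.

If $\supp w$ misses $\supp v$, then $y$ vanishes on $\supp v$ and violates Lemma~\ref{props}\eqref{G2}.
If $\supp w$ misses $\supp u$, then $w\le v$.
As $w$ and $v$ have the same coordinate sum, this gives $w=v$ and $y=z$, which is excluded.
So $w$ violates Lemma~\ref{props}\eqref{G1}.
\end{proof}

Condition \eqref{adm} holds if $\alpha_i\ge2/(u_i+2)$.
Imposing this for all $i$ would lose a factor in the final bound.
The following lemma shows that a coordinate needs no weight unless a weight on it changes $Z$ noticeably.

\begin{lem}\label{dominate}
If $Z(\alpha)>0$ and $\alpha_i=0$, then
\[
Z(\alpha)\,|y_i|\le d\cdot\frac{\del Z}{\del\alpha_i}(\alpha)\cdot\|y\|_\alpha\quad\text{for all }y\in L_\RR.
\]
\end{lem}

\begin{proof}
For each set $\sigma\not\ni i$ of $c$ indices, Cramer's rule gives
\[
|\det(b_\sigma)|\,|y_i|\le\sum_{k\in\sigma}|\det(b_i,b_{\sigma\smallsetminus\{k\}})|\,|y_k|.
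\]
Multiply by $\alpha^\sigma$ and sum over $\sigma$.
This yields
\[
Z(\alpha)\,|y_i|\le\sum_{|\tau|=c-1,\ i\notin\tau}\alpha^\tau|\det(b_i,b_\tau)|\sum_{k\notin\tau\cup\{i\}}\alpha_k|y_k|.
\]
The inner sum has $n-c=d$ terms, each at most $\|y\|_\alpha$.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{thmB}
Let $z$ be a reduced generator.
Let $e_1\le\dots\le e_k$ be its non-zero exponents smaller than $6d+10$, listed with multiplicity.
Then
\[
\deg z\le\Theta\cdot\vol(A),\qquad\Theta=\prod_{l=1}^{\min(k,c)}\frac{e_l+4}{e_l+2}.
\]
In particular, $\deg z\le\vol(A)$ if all non-zero exponents of $z$ are at least $6d+10$.
\end{thm}

\begin{proof}
We use only the two properties in Lemma~\ref{props}, and they persist when $A$ is replaced by $A_{\supp z}$.
By Lemma~\ref{restrict}, this replacement increases neither $\Theta$ nor $\vol(A)$.
So we may assume that $I=\supp z_+$ and $J=\supp z_-$ partition $\{1,\dots,n\}$.

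Call an index $i$ \emph{small} if $|z_i|<6d+10$, and \emph{large} otherwise.
Put
\[
\eps_i=\frac2{|z_i|+2},\qquad\eta=\frac1{d+2},\qquad\eps=\frac\eta3.
\]
Note that $1/\eps=3d+6\le1+|z_i|/2$ for large $i$.

\emph{Step 1: choice of weights.}
For a set $\Lambda\subseteq I$ of large indices, define $\alpha(\Lambda)\in\RR_{\ge0}^n$ by
\[
\alpha(\Lambda)_i=
\begin{cases}
1&\text{if }i\in J,\\
\eps_i&\text{if $i\in I$ is small},\\
\eps&\text{if }i\in\Lambda,\\
0&\text{otherwise.}
\end{cases}
\]
Choose $\Lambda$ to maximize $(1+1/d)^{-|\Lambda|}Z(\alpha(\Lambda))$, and set $\alpha=\alpha(\Lambda)$.
Taking all large indices of $I$ gives a positive value, so $Z(\alpha)>0$.

The polynomial $Z$ is affine in each variable.
Comparing $\Lambda$ with the sets that differ from it in one element therefore gives
\begin{align}
\eps\,\frac{\del Z}{\del\alpha_i}(\alpha)&\le\frac{Z(\alpha)}d&&\text{for large }i\in I\smallsetminus\Lambda,\label{out}\\
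\eps\,\frac{\del Z}{\del\alpha_i}(\alpha)&\ge\frac{Z(\alpha)}{d+1}&&\text{for }i\in\Lambda.\label{in}
\end{align}
By \eqref{out} and Lemma~\ref{dominate}, $|y_i|\le\|y\|_\alpha/\eps$ for large $i\in I\smallsetminus\Lambda$.
For $i\in\Lambda$ the same inequality holds by definition of the norm.
For small $i\in I$ we have $|y_i|\le\|y\|_\alpha/\eps_i$.
So \eqref{adm} holds, and Proposition~\ref{oneside} gives $\deg z\le Z(\alpha)$.

The same construction for $-z$ gives a set $\Lambda'\subseteq J$ and weights $\alpha'$ with $\deg z\le Z(\alpha')$.

\emph{Step 2: making the weights complementary.}
Obtain $\tilde\alpha$ from $\alpha$ by three changes:
multiply the entries in $\Lambda$ by $3$, multiply those in $\Lambda'$ by $1-\eta$, and divide the entry at each small index $i$ by $1+\eps_i$.
Obtain $\tilde\alpha'$ from $\alpha'$ in the same way, with $\Lambda$ and $\Lambda'$ exchanged.
Then $\tilde\alpha+\tilde\alpha'=\one$.

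To estimate $Z(\tilde\alpha)$, let $\sigma$ be a random set of $c$ indices, chosen with probability $\alpha^\sigma|\det(b_\sigma)|/Z(\alpha)$.
By \eqref{in}, each $i\in\Lambda$ lies in $\sigma$ with probability at least $1/(d+1)$.
By Jensen's inequality, the first change multiplies $Z$ by
\[
\mathbb E\bigl(3^{|\sigma\cap\Lambda|}\bigr)\ge3^{|\Lambda|/(d+1)}\ge\Bigl(1+\frac1{d+1}\Bigr)^{|\Lambda|}=(1-\eta)^{-|\Lambda|}.
\]
The second change multiplies each term of $Z$ by at least $(1-\eta)^{|\Lambda'|}$.
The third divides each term by at most $\Theta$, because a term involves $c$ distinct variables.
Hence
\[
Z(\tilde\alpha)\ge(1-\eta)^{|\Lambda'|-|\Lambda|}\,\frac{Z(\alpha)}\Theta,
\qquad
Z(\tilde\alpha')\ge(1-\eta)^{|\Lambda|-|\Lambda'|}\,\frac{Z(\alpha')}\Theta.
\]
The powers of $1-\eta$ cancel in the product.
By Step 1 and Corollary~\ref{split},
\[
(\deg z)^2\le Z(\alpha)Z(\alpha')\le\Theta^2Z(\tilde\alpha)Z(\tilde\alpha')\le\Theta^2\vol(A)^2.\qedhere
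\]
\end{proof}

Reduced generators are primitive, so Theorems~\ref{thmA} and~\ref{thmB} combine as follows.

\begin{cor}
A reduced generator of degree greater than $\vol(A)$ must have a non-zero exponent smaller than $\min(4c^4,\,6d+10)$.\qed
\end{cor}

\begin{exa}
If $c=1$, the generator $z$ of $L$ is a Cramer relation and $\deg z=\vol(A)$.
Any indivisible integer vector with coordinate sum zero arises in this way.
So both theorems are sharp, however large the exponents are.

Relations with large exponents come close to the bound also when $S_A$ is not Cohen--Macaulay.
For $m\ge4$ let
\[
A=\begin{pmatrix}1&1&1&1\\0&1&m-1&m\end{pmatrix},\qquad\vol(A)=m.
\]
The case $m=4$ is the rational quartic used in the examples of \cite{SW09}.
The ideal $I_A$ is minimally generated by $\del_1\del_4-\del_2\del_3$ and the binomials
\[
\del_1^{\,j}\del_3^{\,m-1-j}-\del_2^{\,j+1}\del_4^{\,m-2-j},\qquad0\le j\le m-2,
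\]
which have degree $\vol(A)-1$, cf.~\cite[\S4]{Stu97}.
As $m$ grows, all but a bounded number of them meet the conditions on exponents in both theorems.
\end{exa}

\begin{rmk}
Small exponents obstruct the two proofs in different ways.
In Theorem~\ref{thmA}, a short form may then be a Gale vector itself, and \eqref{small} gains nothing.
In Theorem~\ref{thmB}, the factor $\Theta$ can reach $(5/3)^c$, which is worse than the factor $c$ in \cite[Lem.~4.6]{Stu97}.
A complete answer to (Q1) or (Q2) therefore needs a further idea.
\end{rmk}

\end{document}
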